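\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem*{Claim*}{Claim}
\newtheorem{Theorem1}{Theorem}

\newcommand{\Mon}{\mathfrak C}
\DeclareMathOperator{\tp}{tp}

\title{Definable shifts and the number of countable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moconja and Tanovi\'c that a countable weakly quasi-o-minimal theory with a definable shift has $2^{\aleph_0}$ countable models. We replace the shift by a graph metric, and use only compactness, prime models and the Omitting Types Theorem. Weak quasi-o-minimality is needed in a single step. A variant of that step removes the hypothesis, so the conclusion holds for every countable complete theory with a definable shift.
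\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a condition that forces a countable complete theory $T$ to have the maximal number of countable models. Recall that $T$ is weakly quasi-o-minimal with respect to a $0$-definable linear order $<$ if the convex sets and the $0$-definable subsets of the monster model $\Mon$ generate, under Boolean operations, a family containing all definable\footnote{Parameters are allowed unless we write ``$0$-definable''.} subsets of $\Mon$. A shift is a definable way of stepping to the right in a linear order that reaches new points at every iteration; see Definition \ref{Def_shift}. Our purpose is to give a simple proof of the main theorem of Moconja and Tanovi\'c in \cite{MT24}, on which their results on Martin's conjecture in \cite{MT26} depend.

\begin{Theorem1}\label{Thm1}
Let $T$ be countable and weakly quasi-o-minimal with respect to $<$. If $(\Mon,<)$ has a definable shift, then $I(T,\aleph_0)=2^{\aleph_0}$.
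\end{Theorem1}

The proof in \cite{MT24} rests on the theory of forking and nonorthogonality for weakly o-minimal types, and on an analysis of convex, simple, trivial and order-trivial types. None of these notions appears here. We turn the shift into a distance, and use smallness to find a definable order with two ends in which the points infinitely far from both ends realize a single type. Comparing the two ends shows that no formula can move such a point infinitely far to the right without taking it close to the right end (Lemma \ref{Lemma_one_point}). It follows that increasing $n$-tuples of such points, pairwise infinitely far apart, have the same type. The Omitting Types Theorem then codes any countable order with endpoints in a model.

Weak quasi-o-minimality is used only in Lemma \ref{Lemma_wqom}. An approximate form of that lemma holds without it, and gives the following.

\begin{Theorem1}\label{Thm2}
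Let $T$ be any countable complete theory. If some definable linear order has a definable shift, then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{Theorem1}

This contains the local version \cite[Theorem 6.17]{MT24} of Theorem \ref{Thm1}, and gives a positive answer to \cite[Question 1]{MT24}.

Several ideas come from earlier work. Our almost least elements are a form of the $\mathcal S$-minimal elements of \cite[Lemma 6.12]{MT24}, and Lemma \ref{Lemma_scattered} is the counting argument that ends the proof of \cite[Lemma 6.13]{MT24}; both are proved below. The plan of Section \ref{Section_minimal} follows Tanovi\'c's proof for discrete orders \cite{Tan22}, which builds on Ili\'c \cite{Ili14}. There, definable maps of a suitable type are shown to be powers of the successor, much as in the discrete o-minimal structures of Pillay and Steinhorn \cite{PS87}. Lemma \ref{Lemma_one_point} is our substitute for that fact. The device of moving a parameter by a finite distance, used in Lemma \ref{Lemma_extension}, occurs in \cite[Lemma 2.2]{Tan22}.

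Shifts descend from the quasi-successors of Alibek, Baizhanov and Zambarnaya \cite{ABZ14}. The statement closest to Theorem \ref{Thm2} is \cite[Theorem 3.3]{BZ21}: a linearly ordered theory with an $A$-definable quasi-successor on a nonalgebraic type in $S_1(A)$, $A$ finite, has $2^{\aleph_0}$ countable models. Proposition \ref{Prop_minimal} produces a quasi-successor in the sense recalled in \cite[Section 2]{MT26}, so the passage from that proposition to Theorem \ref{Thm2} overlaps with this statement, for which we claim no priority. We do not use it, and we have not examined its proof.

\smallskip
Section \ref{Section_prelim} fixes the notation. In Section \ref{Section_lines} we pass from shifts to metric objects that we call lines. In Section \ref{Section_minimal} we construct a minimal line and prove Theorem \ref{Thm1}. Section \ref{Section_general}, which is not needed for Theorem \ref{Thm1}, proves Theorem \ref{Thm2}. We close with examples in Section \ref{Section_examples}.

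\section{Preliminaries}\label{Section_prelim}

Throughout, $T$ is a complete theory in a countable language, $\Mon$ is its monster model, and $\bar a\equiv\bar b$ means $\tp(\bar a)=\tp(\bar b)$. An {\em initial part} of a linear order is a downward closed subset, and $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

\begin{Definition}[\cite{MT24}]\label{Def_shift}
Let $(D,<)$ be a definable linear order and $(S_x\mid x\in D)$ a uniformly definable family of convex subsets of $D$ with $\min S_x=x$. Put $S^0_x=\{x\}$ and $S^{n+1}_x=\bigcup_{t\in S^n_x}S_t$. We call $S_c$ a {\em definable shift} if $S_c^1\subsetneq S_c^2\subsetneq S_c^3\subsetneq\cdots$.
\end{Definition}

Recall that $T$ is {\em small} if each $S_n(\emptyset)$ is countable. We use the following textbook facts.

\begin{Fact}\label{Fact}
\begin{enumerate}[(a)]
\item If $T$ is not small, then $I(T,\aleph_0)=2^{\aleph_0}$.
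\item Let $T$ be small and $A$ finite. Then $S_n(A)$ is countable, so each of its nonempty closed subspaces has an isolated point. There is a prime model over $A$, and it realizes only isolated types over $A$.
\item If $T$ has $2^{\aleph_0}$ pairwise nonisomorphic countable models with $k$ distinguished elements, then $I(T,\aleph_0)=2^{\aleph_0}$, since a countable model has only countably many $k$-tuples.
\item (Omitting Types) If $A$ is countable and the locus of a partial type over $A$ contains no nonempty $A$-definable set, then some countable model containing $A$ omits that type.
\end{enumerate}
\end{Fact}

\noindent{\bf Convention.} By (a), we assume in Sections \ref{Section_lines}--\ref{Section_general} that $T$ is small. By (b) and (c), we may name finitely many parameters whenever we wish.

\section{Shifts and lines}\label{Section_lines}

\begin{Definition}
An {\em ordered graph} is a definable linear order $(D,<)$ with a definable, reflexive, symmetric relation $E$ ({\em adjacency}) such that $xEy$ and $x\leqslant x'\leqslant y'\leqslant y$ imply $x'Ey'$.
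\end{Definition}

In an ordered graph we use the following notation.
\begin{itemize}
\item $d(x,y)\in\omega\cup\{\infty\}$ is the length of a shortest $E$-path from $x$ to $y$. Each relation $d(x,y)\leqslant k$ is definable.
\item $x\sim y$ means $d(x,y)<\infty$, and $x\ll y$ means that $x<y$ and $x\not\sim y$.
\item For $a\ll b$, the {\em gap} $G(a,b)$ is the set $\{x\in D\mid a\ll x\ll b\}$.
\item For $X\subseteq D$, $sX$ is the set of elements adjacent to some element of $X$.
\end{itemize}

\begin{Observation}\label{Obs}
\begin{enumerate}[(a)]
\item If $x\leqslant y\leqslant z$, then both $d(x,y)$ and $d(y,z)$ are at most $d(x,z)$, and their sum is at most $d(x,z)+1$.
\item If $u\leqslant x$, $u'\leqslant x'$ and $d(u,x)=d(u',x')<\infty$, then $d(x,x')\leqslant d(u,u')+1$ and $d(u,u')\leqslant d(x,x')+1$.
\end{enumerate}
\end{Observation}
\begin{proof}
(a) A path $x=x_0,\dots,x_n=z$ with $n\geqslant 1$ has a step with $x_i\leqslant y\leqslant x_{i+1}$. Then $y$ is adjacent to $x_i$ and to $x_{i+1}$, so $d(x,y)\leqslant i+1$ and $d(y,z)\leqslant n-i$.

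(b) Say $x\leqslant x'$. By (a), $d(u,x)+d(x,x')\leqslant d(u,x')+1\leqslant d(u,u')+d(u',x')+1$. This gives the first inequality. For the second, reverse the order.
\end{proof}

We use the following consequences of (a) without comment. The $\sim$-classes are convex, so $G(a,b)$ is a convex union of classes that depends only on the classes of $a$ and $b$. If $I$ is an initial part, then so is $sI$. For $y\geqslant x$, we have $y\in s^k(-\infty,x]$ if and only if $d(x,y)\leqslant k$.

\begin{Definition}
A {\em line} is an ordered graph with a least element $0$ and a greatest element $1$ such that $0\ll 1$ and every definable, nonempty, proper initial part is joined to its complement by an edge.
\end{Definition}

The reverse of a line is a line, so each statement about lines has a mirror image.

\begin{Lemma}\label{Lemma_line}
If a definable linear order has a definable shift, then some interval of it carries a line.
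\end{Lemma}
\begin{proof}
Let $S_c$ be a shift. Make $[c,+\infty)$ an ordered graph by letting $xEy$ if $x,y\in S_t$ for some $t\geqslant c$. Such an $S_t$ meets an initial part $I$ exactly when $t\in I$, so $sI=\bigcup_{t\in I}S_t$. Hence $s^n\{c\}=S^n_c$, and $d(c,b)$ takes arbitrarily large finite values as $b$ varies.

If $b\sim c$, then every nonempty proper initial part $I$ of $[c,b]$ is joined to $[c,b]\smallsetminus I$ by an edge: take the first step $uEv$ that leaves $I$ on a path from $c$ to $b$, and replace $v$ by $\min(v,b)$. Restricted to a uniformly definable family of sets $I$, this is a first-order property of $b$. By compactness, some $b\gg c$ has all these properties. Then $[c,b]$ is a line.
\end{proof}

For the rest of this section $D$ is a line, which we make $0$-definable by naming parameters. An element of $X\subseteq D$ is {\em almost least} in $X$ if it is adjacent to all smaller elements of $X$. {\em Almost greatest} elements are defined dually.

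\begin{Lemma}\label{Lemma_basic}
\begin{enumerate}[(a)]
\item If $a\ll b$ and $k\in\omega$, then $d(a,x)=k$ for some $x\in[a,b]$. Hence, by compactness, $G(a,b)\neq\emptyset$.
\item Every nonempty definable $X\subseteq D$ has an almost least element.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For $k\geqslant 1$, the initial part $I=s^{k-1}[0,a]$ omits $b$. Take $x\in sI\smallsetminus I$.

(b) We may assume $0\notin X$. Some edge $uEv$ leaves the initial part $\{y\in D\mid y<X\}$. Then $u<X$, and there is $x\in X$ with $x\leqslant v$. This $x$ is almost least.
\end{proof}

\begin{Definition}
A gap is {\em omissible over $A$} if it contains no nonempty $A$-definable set.
\end{Definition}

A gap that is disjoint from a model $M$ is omissible over every subset of $M$.

\begin{Lemma}\label{Lemma_spill}
Suppose that $a,b\in A$, that $G(a,b)$ is omissible over $A$, and that an $A$-definable set $X$ meets $G(a,b)$. Then $X\cap[a,b]$ has elements at arbitrarily large finite distance from $a$, and likewise from $b$.
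\end{Lemma}
\begin{proof}
The almost least elements of $\{x\in X\cap[a,b]\mid d(a,x)>k\}$ form a nonempty $A$-definable set, so one of them, $x$, lies outside $G(a,b)$. As $x$ is below or adjacent to an element of $G(a,b)$, we have $x\ll b$. Hence $x\sim a$.
\end{proof}

\begin{Lemma}\label{Lemma_scattered}
Let $M$ be prime over a finite set $A$, and let $a\ll b$ be in $M$. Then there are $a',b'\in M$ such that $a\leqslant a'\ll b'\leqslant b$ and $G(a',b')\cap M=\emptyset$.
\end{Lemma}
\begin{proof}
Otherwise $M$ contains a $\ll$-increasing sequence $(a_q\mid q\in\mathbb Q)$. The locus $X_q$ of $\tp(a_q/A)$ is $A$-definable. One of its elements is almost least, so all of them are, and any two are adjacent. Hence $X_q<X_{q'}$ for $q<q'$. The cuts of $\mathbb Q$ now give $2^{\aleph_0}$ types over $A$, contrary to smallness.
\end{proof}

\section{Minimal lines}\label{Section_minimal}

A $0$-definable line is {\em minimal} if $G(0,1)$ is the locus of a complete type over $\emptyset$.

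\begin{Proposition}\label{Prop_minimal}
If $D$ is a line, then, after naming finitely many parameters, some suborder of $D$ carries a minimal line.
\end{Proposition}
\begin{proof}
By Lemma \ref{Lemma_scattered}, we can name $a\ll b$ so that $G(a,b)$ is omissible over $\emptyset$. By Fact \ref{Fact}(b), there is a $0$-definable $D'\subseteq[a,b]$ such that $D'\cap G(a,b)$ is the locus of a complete type. We may assume $a,b\in D'$. Declare $x\leqslant y$ in $D'$ to be $E'$-adjacent if
\begin{center}
every $z\in D'\cap[x,y]$ is $E$-adjacent to $x$ or to $y$.
\end{center}
Then $(D',<,E')$ is an ordered graph. If $I$ is a definable, nonempty, proper initial part of $D'$, then an almost greatest element of $I$ and an almost least element of $D'\smallsetminus I$, both in the sense of $E$, are $E'$-adjacent.

Let $\sim'$ denote finite $E'$-distance; $d$ and $\sim$ still refer to $E$. It remains to prove that $x\sim' a\Leftrightarrow x\sim a$ for $x\in D'$. Indeed, the same then holds for $b$ by symmetry, so $a\not\sim' b$ and the gap between $a$ and $b$ in $D'$ is $D'\cap G(a,b)$.

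($\Rightarrow$) It suffices to show that $x\sim a$ and $xE'y$ imply $y\sim a$. By Lemma \ref{Lemma_spill}, there is $z\in D'$ with $d(a,x)+1<d(a,z)<\infty$. Then $z>x$ and $z$ is not $E$-adjacent to $x$, so $y<z$ or $yEz$. In both cases $y\sim a$.

($\Leftarrow$) Use induction on $n=d(a,x)$. If $n>0$, choose $y\in D'$ with $d(a,y)<n$ as large as possible. Each $z\in D'\cap[y,x]$ is at the same distance from $a$ as $y$ or as $x$, so it is $E$-adjacent to one of them by Observation \ref{Obs}(b). Thus $xE'y$, and $y\sim' a$ by induction.
\end{proof}

From now on $D$ is a minimal line and $P=G(0,1)$. The next lemma is the reason for working with two ends.

\begin{Lemma}\label{Lemma_one_point}
For every $e\in P$, the gap $G(e,1)$ is omissible over $e$.
\end{Lemma}
\begin{proof}
Suppose that $\emptyset\neq\phi(e,D)\subseteq G(e,1)$, where $\phi(x,z)$ has no parameters and implies $x\leqslant z$. For an initial part $I$, define the initial part
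$$fI=\{y\in D\mid (\exists x\in I)(\forall x'\geqslant x)(\forall z)(\phi(x',z)\rightarrow y<z)\}.$$
If $x'\geqslant e$ and $\phi(x',z)$ holds, then $e\ll z$: either $x'\in P$, and then $x'\ll z$ because $x'\equiv e$, or $x'\sim 1$, and then $e\ll x'\leqslant z$. Also, $f[0,e]$ is disjoint from $\phi(e,D)$. Hence
\begin{equation}\label{eq_f}
s^k[0,e]\subseteq f[0,e]\ \text{ for all }k,\qquad\text{and}\qquad P\not\subseteq f[0,e].
\end{equation}

Put $P_N=\{x\in D\mid d(0,x)>N\text{ and }d(x,1)>N\}$. By minimality and compactness, every $0$-definable property of $e$ holds throughout some $P_N$. Say that a nonempty initial part $I$ {\em ends in} $P_N$ if $I\cap P_N$ is cofinal in $I$. Both $s$ and $f$ commute with unions. Therefore an inclusion between composites of $s$ and $f$ that holds at $[0,e]$ holds, for some $N$, at all initial parts ending in $P_N$. Since initial parts are comparable, there are two cases.

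\smallskip
Case 1. \ $fs[0,e]\subseteq sf[0,e]$.

We work near $0$. By Lemma \ref{Lemma_basic}(a), the sets $I_m=s^m\{0\}$ strictly increase, and $I_m$ ends in $P_N$ for $m>N$. Fix $n$ such that $fI_{m+1}=fsI_m\subseteq sfI_m$ for all $m\geqslant n$. The $0$-definable initial part $fI_n\subseteq f[0,e]$ does not contain $P$, so it is disjoint from some $P_N$. Thus $fI_n\subseteq I_{n+k}$ for some $k$, and by induction $fI_m\subseteq I_{m+k}$ for all $m\geqslant n$. But (\ref{eq_f}) gives $I_{m+k+1}=s^{k+1}I_m\subseteq fI_m$ for large $m$, a contradiction.

\smallskip
Case 2. \ $sf[0,e]\subseteq fs[0,e]$.

We work near $1$. By (\ref{eq_f}), $1\notin f[0,e]$. Fix $N$ such that $sfI\subseteq fsI$ and $1\notin fI$ for all $I$ ending in $P_N$. By (\ref{eq_f}) and Lemma \ref{Lemma_basic}(a), there are $m\in\omega$ and $x\in D$ with $d(x,1)=N+1+m$ and $s^{N+1}[0,x]\subseteq f[0,x]$. For $j\leqslant m$, the set $s^j[0,x]$ ends in $P_N$. Hence
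$$1\in s^{m+N+1}[0,x]\subseteq s^mf[0,x]\subseteq s^{m-1}fs[0,x]\subseteq\dots\subseteq fs^m[0,x],$$
contrary to the choice of $N$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Call a tuple $\bar e=(e_1,\dots,e_n)$, $n\geqslant 1$, {\em spread} if $0\ll e_1\ll\dots\ll e_n\ll 1$; we then write $e_{n+1}=1$. A spread tuple is {\em tight} if each gap $G(e_i,e_{i+1})$ with $1\leqslant i<n$ is omissible over $\bar e$.

\begin{Lemma}\label{Lemma_wqom}
Suppose that $T$ is weakly quasi-o-minimal with respect to $<$ and that $D$ is a suborder of $(\Mon,<)$. Then for each $n$, all spread $n$-tuples have the same type and are tight.
\end{Lemma}
\begin{proof}
First, for each $n$ the first assertion implies the second. Let $\bar e$ be spread, $i<n$, and $M$ prime over $\bar e$. By Lemma \ref{Lemma_scattered}, we can replace $e_i$ and $e_{i+1}$ to obtain a spread tuple $\bar e'$ in $M$ with $G(e'_i,e'_{i+1})\cap M=\emptyset$. This gap is omissible over $\bar e'$, and $\bar e'\equiv\bar e$, so $G(e_i,e_{i+1})$ is omissible over $\bar e$.

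We prove the first assertion by induction; for $n=1$ it is minimality. To pass from $n$ to $n+1$, it suffices to show, for a spread $n$-tuple $\bar e$, that all elements of $G(e_1,e_2)$ have the same type over $\bar e$. This gap is omissible over $\bar e$, by Lemma \ref{Lemma_one_point} if $n=1$ and by tightness if $n>1$. Suppose that an $\bar e$-definable set $X$ and its complement both meet it. By Lemma \ref{Lemma_spill}, some infinite increasing sequence in the class of $e_1$, hence in $P$, alternates between $X$ and its complement. This is impossible: no $0$-definable set splits $P$, so $X$ agrees on $P$ with a Boolean combination of finitely many convex sets.
\end{proof}

\begin{Lemma}\label{Lemma_count}
Suppose that for every countably infinite linear order $J$ with endpoints there is a $\ll$-increasing sequence $(a_j\mid j\in J)$ in $P$, each finite subsequence of which extends to a tight finite subsequence. Then $I(T,\aleph_0)=2^{\aleph_0}$.
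\end{Lemma}
\begin{proof}
Let $A=\{a_j\mid j\in J\}$, $u=\min A$ and $v=\max A$. Let $\Sigma(x)$ be the partial type saying that $x\in[u,v]$ and $x\not\sim a_j$ for all $j$. Suppose that its locus contains a nonempty $A$-definable set $X$. Then $X$ is definable over a tight tuple $\bar e$ from $A$ with $e_1=u$ and $e_n=v$. For some $i<n$, the set $X\cap[e_i,e_{i+1}]$ is nonempty. It is contained in $G(e_i,e_{i+1})$, contrary to tightness.

So some countable model $M_J\supseteq A$ omits $\Sigma$. In $M_J$, the $\sim$-classes that meet $[u,v]$ have order type $J$. There are $2^{\aleph_0}$ such order types, so there are $2^{\aleph_0}$ pairwise nonisomorphic structures $(M_J,u,v)$, and Fact \ref{Fact}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Lemma \ref{Lemma_line} and Proposition \ref{Prop_minimal} give a minimal line on a suborder of $(\Mon,<)$; naming parameters preserves weak quasi-o-minimality. Since gaps are nonempty, every countable linear order embeds in $(P,\ll)$. All spread tuples are tight by Lemma \ref{Lemma_wqom}, so Lemma \ref{Lemma_count} applies.
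\end{proof}

\section{Shifts in arbitrary theories}\label{Section_general}

We keep the minimal line $D$. In place of Lemma \ref{Lemma_wqom}, we construct types that are realized within a bounded distance of every spread tuple.

\begin{Definition}
A spread $n$-tuple $\bar e$ is {\em good} if there are $\theta(\bar x)\in\tp(\bar e)$ and $K\in\omega$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item every spread tuple satisfying $\theta$ realizes $\tp(\bar e)$;
\item for every spread $n$-tuple $\bar x$ there is $\bar x'$ satisfying $\theta$ with $d(x_j,x'_j)\leqslant K$ for all $j$.
\end{enumerate}
\end{Definition}

The tuple $\bar x'$ in (G2) is spread, has the same gaps as $\bar x$, and realizes $\tp(\bar e)$. Every element of $P$ is good, with $K=0$.

\begin{Lemma}\label{Lemma_good_tight}
Good tuples are tight.
\end{Lemma}
\begin{proof}
Let $\bar e$ be good, $i<n$, and $M$ prime over $\bar e$. Lemma \ref{Lemma_scattered} gives a spread $n$-tuple $\bar x$ in $M$ with $G(x_i,x_{i+1})\cap M=\emptyset$. Since $M\prec\Mon$, the tuple $\bar x'$ in (G2) can be chosen in $M$. Then $G(x'_i,x'_{i+1})$ is omissible over $\bar x'$, and $\bar x'\equiv\bar e$.
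\end{proof}

\begin{Lemma}\label{Lemma_extension}
Suppose that $\bar e$ is a good $n$-tuple, $1\leqslant i\leqslant n$, and $G=G(e_i,e_{i+1})$ is omissible over $\bar e$. Then inserting a suitable element of $G$ into $\bar e$ gives a good tuple.
\end{Lemma}
\begin{proof}
Let $\theta$ and $K$ witness that $\bar e$ is good, and put $r=K+1$. By Fact \ref{Fact}(b), there is a formula $\phi(\bar x,y)$ without parameters, implying $x_i\leqslant y\leqslant x_{i+1}$, such that for $X=\phi(\bar e,D)$ the set $X\cap G$ is the locus of a complete type over $\bar e$.

\begin{Claim*}
$G\subseteq s^{2r}X$.
\end{Claim*}
\begin{proof}[Proof of Claim]
Call $\bar e'$ {\em close} if it satisfies $\theta$, $d(e_i,e'_i)\leqslant 3r+1$, and $d(e_j,e'_j)\leqslant K$ for $j\neq i$. Close tuples realize $\tp(\bar e)$ by (G1). Let $Z$ be the union of the sets $\phi(\bar e',D)$ over all close $\bar e'$; it is $\bar e$-definable. We show that
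\begin{equation}\label{eq_Z}
G\cap Z\subseteq s^rX\qquad\text{and}\qquad G\cap s^{2r+1}X\subseteq s^rZ.
\end{equation}
By Lemma \ref{Lemma_spill}, it suffices to show that $Z\smallsetminus s^rX$ has no element $y\sim e_{i+1}$, and that $s^{2r+1}X\smallsetminus s^rZ$ has no element $y\sim e_i$.

Let $y\sim e_{i+1}$ and $y\in\phi(\bar e',D)$, where $\bar e'$ is close. As $\bar e'\equiv\bar e$, there is $x\in X$ with $d(x,e_{i+1})=d(y,e'_{i+1})<\infty$. By Observation \ref{Obs}(b), $d(x,y)\leqslant K+1$, so $y\in s^rX$.

Now let $y\sim e_i$, $x\in X$ and $d(x,y)\leqslant 2r+1$. Put $k=d(e_i,x)<\infty$. Since $0\ll y$, Lemma \ref{Lemma_basic}(a) gives $u\leqslant y$ with $d(u,y)=k$. By Observation \ref{Obs}(b), $d(e_i,u)\leqslant 2r+2$. Apply (G2) to $\bar e$ with $e_i$ replaced by $u$. The resulting tuple $\bar e'$ has $d(u,e'_i)\leqslant K$, so it is close. As $\bar e'\equiv\bar e$, there is $x'\in\phi(\bar e',D)$ with $d(e'_i,x')=k$. By Observation \ref{Obs}(b) again, $d(x',y)\leqslant K+1$, so $y\in s^rZ$. This proves (\ref{eq_Z}).

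Put $Y=s^{2r}X$. As $G$ is a union of $\sim$-classes, (\ref{eq_Z}) gives $G\cap sY\subseteq Y$. Suppose that $z\in G\smallsetminus Y$. Pick $y\in G\cap Y$, say $y<z$; the other case is symmetric. Some edge $vEw$ leaves the initial part generated by $Y\cap[y,z]$. Increasing $v$ and decreasing $w$, we may assume $v\in Y\cap[y,z]$ and $w\leqslant z$. Then $w\in G\cap sY$ and $w\notin Y$, a contradiction.
\end{proof}

Insert any element of $X\cap G$ into $\bar e$. By the choice of $\phi$, the formula $\theta(\bar x)\land\phi(\bar x,y)$ satisfies (G1) for the new tuple. For (G2), let $\bar x$ be spread and $y\in G(x_i,x_{i+1})$. Choose $\bar x'$ by (G2) for $\theta$. Then $\bar x'\equiv\bar e$ and $y\in G(x'_i,x'_{i+1})$, so by the Claim some $y'$ with $d(y,y')\leqslant 2r$ satisfies $\phi(\bar x',y')$. Thus (G2) holds with the constant $2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
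Lemma \ref{Lemma_line} and Proposition \ref{Prop_minimal} give a minimal line. By Lemmas \ref{Lemma_one_point} and \ref{Lemma_extension}, it has a good pair. Given a countably infinite order $J$ with endpoints, assign this pair to the endpoints and enumerate the remaining elements of $J$. Each of them lies between two consecutive elements treated before it. So, by Lemmas \ref{Lemma_good_tight} and \ref{Lemma_extension}, we can choose the elements $a_j$ one at a time, keeping the tuple chosen so far good, and therefore tight. Lemma \ref{Lemma_count} applies.
\end{proof}

\section{Examples}\label{Section_examples}

\begin{Example}
Let $g$ be a definable increasing map of a definable linear order into itself, with $x<g(x)$ for all $x$. For $S_x=[x,g(x)]$ we have $S^n_c=[c,g^n(c)]$, so $S_c$ is a shift, and $I(T,\aleph_0)=2^{\aleph_0}$ by Theorem \ref{Thm2}. This is the situation of \cite[Question 1]{MT24}. Letting $S_x$ consist of $x$ and its immediate successor, when there is one, we recover the theorem on infinite discrete orders from \cite{Tan22}.
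\end{Example}

\begin{Example}
The proof of Lemma \ref{Lemma_one_point} does not use smallness, but it needs both ends. In the theory of $(\mathbb Q,+,<,0,1)$, call nonnegative elements $x,y$ adjacent if $|x-y|\leqslant 1$. The elements infinitely far from $0$ realize a single type, yet $x\mapsto 2x$ moves each of them an infinite distance within that type. The inclusion of Case 2 holds here, and there is no right end at which to refute it.
\end{Example}

\end{document}
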